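\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Beyond square-root cancellation without characters]{Beyond square-root cancellation without characters, by leaky integrate-and-fire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial sums of a completely multiplicative function with values $\pm1$ typically have size about $\sqrt x$. Lemke Oliver asked whether a power saving beyond this forces the function to pretend to be a twisted Dirichlet character. We show that it does not. Almost every such function can be changed on a thin set of primes so that its partial sums are $O(x^{(1+2\Theta)/6+\varepsilon})$, provided that the supremum $\Theta$ of the real parts of the zeros of the Riemann zeta function is less than $1$. The recent bound $\Theta\le7/8$ gives the exponent $11/24$, and the Riemann hypothesis gives $1/3$. The signs at the primes are produced by a feedback loop that turns the summatory function into the charge of a \emph{leaky integrator}.
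\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cancellation in sums of multiplicative functions}
Let $f$ be a completely multiplicative function with $|f|\le1$ and set $S_f(x)=\sum_{n\le x}f(n)$. Unless $f$ is biased or often small, one expects $S_f(x)$ to reach the size $x^{1/2+o(1)}$. For random signs this goes back to Wintner \cite{Win44}. Harper \cite{Har20} found that random multiplicative functions typically do slightly better than $\sqrt x$, but only by a power of $\log\log x$.

Non-principal Dirichlet characters are the classical exception, since their partial sums are bounded. Twisting by $n^{it}$ or changing a few prime values produces more examples, including functions with values $\pm1$ and partial sums of logarithmic size \cite{BCC10}. In all these cases the cancellation is inherited from periodicity. In the language of Granville and Soundararajan \cite{GS08}, these functions \emph{pretend} to be $\chi(n)n^{it}$, meaning that
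\[
\mathbb D(f,\chi(n)n^{it};x)^2:=\sum_{p\le x}\frac{1-\Re\big(f(p)\overline{\chi(p)}p^{-it}\big)}{p}
\]
stays bounded as $x\to\infty$. Lemke Oliver \cite{LO13} asked whether there is any other mechanism:
\begin{quote}
\emph{Suppose that $\sum_{n\le x}|f(n)|^2\gg x$ and that $S_f(x)\ll x^{1/2-\delta}$ for some $\delta>0$. Must $f$ pretend to be $\chi(n)n^{it}$ for some Dirichlet character $\chi$ and some $t\in\R$?}
\end{quote}
He showed that the answer is positive for functions whose prime values are dictated by Artin symbols. The transfer of power cancellation between nearby functions was studied in \cite{JLO13}. For bounded partial sums there are strong rigidity theorems, such as Tao's solution of the Erd\H{o}s discrepancy problem \cite{Tao16} and the results of \cite{KMPT21}. For sums over squarefree integers, the exponents $2/5$ and $1/3$ were obtained under the generalized Riemann hypothesis in \cite{Aym20} and \cite{Liu23}, again with modified characters.

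The closest constructions that do not start from a character concern Helson zeta functions. In \cite{Sei20,BR22,And24}, the values $f(p)$ are chosen so that $\sum f(n)n^{-s}$ has a meromorphic continuation with prescribed zeros and poles. These methods control the logarithm of the Euler product, and continuation alone does not bound $S_f$. The natural idea of choosing $f(p)$ so as to oppose the current partial sum was explored experimentally in the Polymath5 project \cite{Pol}. The difficulty is that each such choice has later effects at all multiples of $p$.

\subsection{Contribution}
We answer Lemke Oliver's question in the negative, with functions that only take the values $\pm1$. In fact, almost every completely multiplicative sign pattern pretends to be one with a power saving beyond $\sqrt x$. We also show that $1/2$ is the critical exponent for the number of primes that have to be changed. To our knowledge, no counterexample was previously known, even under the Riemann hypothesis.

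The picture of spikes and accumulated charge comes from the analysis of the leaky integrate-and-fire sampler by Carbajal and Romero \cite{CR24}. There, the potential function of a train of signed spikes follows the leaky primitive of a signal. The leakage makes this primitive forget the remote past, and the signal is recovered by applying $\alpha+\frac{d}{dt}$, combined with a smooth frequency cut-off, to the potential. A similar relation appears here in the opposite direction. We regard the values of $f$ as a spike train, and arrange that $S_f$ be a smoothed leaky primitive of an auxiliary signal $Y$. If the leakage near $x$ has intensity $x^{\tau-1}$, then $S_f(x)$ only remembers a window of length $x^{1-\tau}$. Ordinary square-root cancellation for $Y$ in that window then gives the size $x^{1/2-\tau/2}$.

The leakage is implemented by slightly biasing random signs at the primes. Two things have to be proved: that the resulting feedback loop is stable, and that the biases, which depend on all earlier signs, do not destroy the cancellation in $Y$. Both follow from the small bandwidth of the feedback.

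We use one deep input as a black box, namely that $\zeta$ has a zero-free half-plane $\Re s>\Theta$ with $\Theta<1$. Since this is available only in very recent preprints (see Section \ref{sec_zeros}), all results are stated in terms of $\Theta$. The other tools are classical.

\section{Results}

\subsection{Multiplicative spike trains}
Let $\cF$ be the set of completely multiplicative functions $f:\mathbb N\to\{-1,1\}$. The expression \emph{almost every} refers to the probability measure on $\cF$ under which the values $f(p)$ are independent and uniform.

We work with locally finite measures on $[1,\infty)$, write $\mu(\varphi)=\int\varphi\,d\mu$, and identify a function $g$ with the measure $g(u)\,du$. Convolution is multiplicative:
\[
(\mu*\nu)(\varphi)=\iint\varphi(uv)\,d\mu(u)\,d\nu(v).
\]
Its unit is the Dirac mass $\delta_1$, and $\exp^*(\mu)=\sum_{j\ge0}\mu^{*j}/j!$. The restriction of $\mu*\nu$ to $[1,x]$ depends only on the restrictions of $\mu$ and $\nu$. The \emph{spike train} of $f\in\cF$ is
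\begin{equation}\label{eq_train}
\mu_f:=\sum_{n\ge1}f(n)\delta_n=Z*\prod_p\big(\delta_1+f(p)\delta_p\big),\qquad Z:=\sum_{n\ge1}\delta_{n^2}.
\end{equation}
Here and below, products of measures are convolution products.

\subsection{Goal}
Given a typical $f_0\in\cF$, we look for $f\in\cF$ that agrees with $f_0$ at most primes and whose accumulated charge $S_f(x)=\mu_f([1,x])$ is smaller than $\sqrt x$ by a power of $x$.

\subsection{Irregularity of the primes}\label{sec_zeros}
We can only act on $f$ at the primes, so their distribution limits the bandwidth of the feedback. The relevant quantity is
\[
\Theta:=\sup\{\Re z:\zeta(z)=0\}\in[1/2,1].
\]
It is proved in \cite{OAI26} that $\zeta$ has no zeros with $\Re s>7/8$, so that $\Theta\le7/8$; another proof that $\Theta<1$ is given in \cite{Ji26}. A proof of the Riemann hypothesis, $\Theta=1/2$, due to Alp\"oge with Claude, is presented in \cite{RH26}.

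\subsection{The leakage Ansatz}
Let $0<\tau\le1/3$ and let $U$ be a large power of $2$. Fix smooth functions $k,\psi\ge0$, supported in $[1,2]$ and $[1,4]$ respectively, with $\int k=1$ and $\sum_{j\in\mathbb Z}\psi(u/2^j)=1$ for $u>0$. Set
\[
\omega(u):=\sum_{X=2^j\ge U}\psi(u/X),\qquad
\kappa_u(w):=\frac{u^\tau}{w}\,k\big(u^\tau\log(w/u)\big).
\]
Then $\omega=0$ on $[1,U]$ and $\omega=1$ on $[2U,\infty)$. For $u\ge1$, the function $\kappa_u$ is a probability density supported in $[u+1,e^2u]$, at distance about $u^{1-\tau}$ from $u$. The \emph{leakage operator} is
\[
(\cD Y)(w):=\int\omega(u)\kappa_u(w)\,dY(u).
\]
In $Y-\cD Y$, the charge deposited at $u$ is thus withdrawn smoothly after a delay of about $u^{1-\tau}$. Our Ansatz is to find $f\in\cF$ and a continuous \emph{feedback} $\beta$ such that
\begin{equation}\label{eq_ansatz}
\mu_f=Y-\cD Y,\qquad Y=\mu_f*\exp^*(-\beta),
\end{equation}
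while each $f(p)$ is drawn at random with conditional mean $\beta(p)\log p$. The factor $\exp^*(-\beta)$ compensates for the average effect of these biases, so that $Y$ resembles an unbiased random Euler product. This leads to our main result.

\begin{theo}\label{thm_main}
Suppose that $\Theta<1$, and let $0<\tau\le\frac23(1-\Theta)$ and $\varepsilon>0$. For almost every $f_0\in\cF$ there exists $f\in\cF$ such that
\begin{align}
\#\{p\le x:f(p)\ne f_0(p)\}&\ll x^{1/2+\tau+\varepsilon},\label{eq_flips}\\
S_f(x)&\ll x^{1/2-\tau/2+\varepsilon}.\label{eq_sum}
\end{align}
\end{theo}

The proof is given in Section \ref{sec_proof}. Some comments are in order.

\begin{itemize}[left=0pt,itemsep=0.6em]
\item (\emph{Number of changes}): Taking $\tau$ small, we see that for every $\delta>0$ a power saving beyond $\sqrt x$ can be achieved by changing $O(x^{1/2+\delta})$ primes up to $x$. This is impossible with $O(x^{1/2-\delta})$ changes; see Proposition \ref{prop_sharp}.

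\item (\emph{Analytic continuation}): By \eqref{eq_sum}, the series $\sum f(n)n^{-s}$ converges in a half-plane that contains the critical line.

\item (\emph{Squarefree support}): The theorem also holds, with a different $f$, if the sum in \eqref{eq_sum} is restricted to squarefree integers. The proof is the same, with $\delta_1$ in place of $Z$. It does not improve the exponent $1/3$ of \cite{Liu23}, but it does not rely on a character.
\end{itemize}

\subsection{Distance to characters}
The functions in Theorem \ref{thm_main} are as far from all twisted characters as a random function is.

\begin{theo}\label{thm_LO}
Suppose that $\Theta<1$ and let $a>(1+2\Theta)/6$. There exists $f\in\cF$ with $S_f(x)\ll x^{a}$ such that, for every Dirichlet character $\chi$ and every $t\in\R$,
\[
\mathbb D(f,\chi(n)n^{it};x)^2=\log\log x+O_{\chi,t}(1),\qquad x\ge3.
\]
\end{theo}

Since $(1+2\Theta)/6<1/2$, any zero-free half-plane gives a negative answer to Lemke Oliver's question. By \cite{OAI26} one may take any $a>11/24$, and by \cite{RH26} any $a>1/3$.

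Section \ref{sec_proof} contains the proofs of both theorems, Section \ref{sec_sharp} treats sparser modifications, and Section \ref{sec_con} concludes. Three routine verifications are deferred to the end notes in Section \ref{sec_notes}.

\section{Proof of main result}\label{sec_proof}
Fix $\tau$ as in Theorem \ref{thm_main}, so that $\tau\le1/3$, and fix $0<\eta<\tau/10$. Set
\[
\sigma_0:=\tfrac12+\eta,\qquad\sigma_1:=\tfrac12+\tau+3\eta,\qquad\gamma:=\tfrac{1-\tau}2+4\eta.
\]
Then
\begin{equation}\label{eq_par}
\tfrac13<\gamma<\tfrac12,\qquad\sigma_1<1,\qquad\sigma_1-\sigma_0\ge\tau(1+4\eta),\qquad\gamma+1-\sigma_1\ge\Theta+\eta.
\end{equation}
We assume that $U\ge128$ and that $u^{\sigma_1-1}\log u\le1$ for $u\ge U$. Implied constants may depend on $\tau,\eta,k,\psi$. In Sections \ref{sec_noise}--\ref{sec_loop} they do not depend on $U$.

We write $s=\sigma+it$ and $\ell(t)=\log(2+|t|)$. For a measure $\mu$ and $\varphi\in C_c^\infty(0,\infty)$, let
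\[
\|\mu\|_{(\sigma)}=\int u^{-\sigma}d|\mu|(u),\qquad
\widehat\mu(s)=\int u^{-s}d\mu(u),\qquad
\widetilde\varphi(s)=\int_0^\infty\varphi(u)u^{s-1}du.
\]
If $\|\mu\|_{(2)}<\infty$, Mellin inversion gives
\begin{equation}\label{eq_mellin}
\mu(\varphi)=\frac1{2\pi i}\int_{\Re s=2}\widehat\mu(s)\widetilde\varphi(s)\,ds.
\end{equation}

\subsection{Sensitivity to the firing noise}\label{sec_noise}
In this subsection, $(\xi_p)$ is any martingale difference sequence indexed by the primes, with $|\xi_p|\le2$. The first lemma adapts an argument from \cite{DMV06}. The second is a martingale form of Bonami's inequality \cite{Bon70}.

\begin{lemma}\label{lem_noise}
Let the $\xi_p$ be complex-valued and let $\varepsilon_0>0$. There exists $B$, depending only on $\varepsilon_0$ and $\eta$, such that the following holds with probability at least $1-\varepsilon_0$:
\begin{equation}\label{eq_noise}
\sum_p\xi_pp^{-s}\text{ converges for }\sigma>\tfrac12,\quad\text{and}\quad
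\Big|\sum_p\xi_pp^{-s}\Big|\le B\sqrt{\ell(t)}\text{ for }\sigma_0\le\sigma\le2.
\end{equation}
\end{lemma}

\begin{proof}
For $m\in\mathbb Z$ let $E_m(x)=\sum_{p\le x}\xi_pp^{-im}$. The Azuma--Hoeffding inequality, applied to the real and imaginary parts, gives $\mathbb P(|E_m(x)|>y)\le4e^{-y^2/(16x)}$. By a union bound over $m\in\mathbb Z$ and the integers $x\ge2$, there is $B'=B'(\varepsilon_0)$ such that, with probability at least $1-\varepsilon_0$,
\[
|E_m(x)|\le B'\sqrt{x(\log x+\ell(m))},\qquad x\ge2,\ m\in\mathbb Z.
\]
Given $s$ with $\sigma>1/2$, choose $m$ with $|t-m|\le1$. Partial summation shows that the series converges to $(s-im)\int_2^\infty E_m(x)x^{-(s-im)-1}dx$, and the bound follows.
\end{proof}

Let $n^*$ be the product of the distinct primes dividing $n$, and let $\xi(n^*)=\prod_{p\mid n}\xi_p$.

\begin{lemma}\label{lem_chaos}
Let the $\xi_p$ be real-valued and let $q\ge2$. For deterministic complex numbers $w(n)$,
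\[
\Big\|\sum_{n\le x}\xi(n^*)w(n)\Big\|_{L^q}^2\ll_qx^\eta\sum_{n\le x}|w(n)|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $w$ is real. For bounded real random variables with $\mathbb E(W'\mid W)=0$,
\begin{equation}\label{eq_rio}
\|W+W'\|_{L^q}^2\le\|W\|_{L^q}^2+(q-1)\|W'\|_{L^q}^2;
\end{equation}
see \cite{Rio09} or End note 1. Consider a finite sum $\sum_ma(m)\xi(m)$ over squarefree $m$. If $p$ is the largest prime that occurs, this sum equals $W+\xi_pW''$, where $W$ and $W''$ are sums of the same kind that only involve smaller primes. By \eqref{eq_rio} and induction,
\[
\Big\|\sum_ma(m)\xi(m)\Big\|_{L^q}^2\le\sum_ma(m)^2\prod_{p\mid m}4q.
\]
We take $a(m)=\sum_{n\le x,\,n^*=m}w(n)$. This sum has at most
$\sum_{n^*=m}(x/n)^\eta=x^\eta\prod_{p\mid m}(p^\eta-1)^{-1}$
terms. The claim follows from the Cauchy--Schwarz inequality, because $\prod_{p\mid m}4q/(p^\eta-1)\ll_q1$.
\end{proof}

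\subsection{Sensitivity to the location of the primes}
Let $\vartheta=\sum_p(\log p)\delta_p$. For $v\in\R$, the error made by sampling the wave $u^{\sigma_1-1+iv}$ at the primes is the measure
\[
dr_v(u):=u^{\sigma_1-1+iv}\big(d\vartheta(u)-du\big).
\]
Its Mellin transform is $\widehat{r_v}(s)=H(s+1-\sigma_1-iv)$, where
\[
H(z):=\sum_p\frac{\log p}{p^z}-\frac1{z-1}.
\]
The function $H$ continues analytically to $\Re z>\Theta$, and $H(z)\ll\ell(\Im z)$ for $\Re z\ge\Theta+\eta$; see End note 2. Since $\ell(t-v)\le3\ell(t)\ell(v)$, it follows from \eqref{eq_par} that there is a constant $C_0$ with
\begin{equation}\label{eq_H}
|\widehat{r_v}(s)|\le C_0\,\ell(v)\,\ell(t),\qquad\sigma\ge\gamma.
\end{equation}
This is the only place where the zeros of $\zeta$ enter.

Let $\rho(v):=c_0(1+|v|)^{-1-\eta}$, where $c_0>0$ is so small that
\begin{equation}\label{eq_rho}
\int_\R\rho(v)\,dv\le\frac12,\qquad C_0\int_\R\ell(v)\rho(v)\,dv\le\frac\eta2.
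\end{equation}
The class $\cB$ of \emph{admissible feedbacks} consists of all real functions $\beta$ on $[1,\infty)$ that vanish on $[1,U]$ and can be written as
\begin{equation}\label{eq_B}
\beta(u)=\int_\R\lambda(v)u^{\sigma_1-1+iv}dv\quad(u\ge1),\qquad\text{with }|\lambda|\le\rho.
\end{equation}
We always write $b_p:=\beta(p)\log p$. For $\beta\in\cB$,
\begin{equation}\label{eq_b}
b_p=0\quad(p\le U),\qquad|b_p|\le p^{\sigma_1-1}\log p\le1\quad(p>U).
\end{equation}
By \eqref{eq_H} and \eqref{eq_rho}, the corresponding sampling error satisfies
\begin{equation}\label{eq_r}
r:=\sum_pb_p\delta_p-\beta=\int_\R\lambda(v)r_v\,dv,\qquad
|\widehat r(s)|\le\frac\eta2\ell(t)\quad(\sigma\ge\gamma).
\end{equation}

\subsection{The feedback loop and its stability}\label{sec_loop}
Let $\xi=(\xi_p)$ be a real sequence and let $\beta$ be a real continuous function that vanishes on $[1,U]$. Define
\begin{equation}\label{eq_Y}
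Y:=Z*\prod_p\big(\delta_1+(\xi_p+b_p)\delta_p\big)*\exp^*(-\beta).
\end{equation}
Each factor has a convolution inverse, so we may set
\[
G:=Y^{-1}*\cD Y,\qquad\Psi_\xi(\beta):=-\sum_{j\ge1}\frac{G^{*j}}j.
\]
Both $\cD Y$ and $G$ are continuous functions that vanish on $[1,U]$. Hence the series is locally finite, $\Psi_\xi(\beta)$ is again a real continuous function that vanishes on $[1,U]$, and $\exp^*(\Psi_\xi(\beta))=\delta_1-G$.

\begin{lemma}[Causality]\label{lem_causal}
The map $\Psi_\xi$ has a unique fixed point $\beta$. On $[1,n]$, it coincides with the iterate $\Psi_\xi^n(0)$ and depends only on the $\xi_p$ with $p\le n-1$. The corresponding measure \eqref{eq_Y} satisfies
\begin{equation}\label{eq_fix}
Z*\prod_p\big(\delta_1+(\xi_p+b_p)\delta_p\big)=Y-\cD Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge2$. Since $\kappa_u$ is supported in $[u+1,\infty)$, the function $\cD Y$ on $[1,n]$ is determined by $Y$ on $[1,n-1]$. To compute $G$ on $[1,n]$, we need in addition $Y^{-1}$ only up to $n/U\le n-1$. Thus $\Psi_\xi(\beta)$ on $[1,n]$ is determined by $\beta$ on $[1,n-1]$ and by the $\xi_p$ with $p\le n-1$. The claims on the fixed point follow by induction on $n$. Finally, the left-hand side of \eqref{eq_fix} is $Y*\exp^*(\beta)=Y*(\delta_1-G)=Y-\cD Y$.
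\end{proof}

\begin{prop}[Stability]\label{prop_stable}
For every $B$ there exists $U_0$ such that the following holds for $U\ge U_0$. Let $\xi$ be a real sequence that satisfies \eqref{eq_noise}, with $|\xi_p|\le2$ for all $p$ and $|\xi_p|=1$ for $p\le U$. Then the fixed point of $\Psi_\xi$ belongs to $\cB$.
\end{prop}

\begin{proof}
In this proof, constants may also depend on $B$. We fix $\beta\in\cB$ and show in three steps that $\Psi_\xi(\beta)\in\cB$.

\subsubsection*{Step 1: a bound for $Y$}
Let $a_p=\xi_p+b_p$. By \eqref{eq_b}, $|a_p|=1$ for $p\le U$ and $|a_p|\le3$ otherwise. Hence $|a_pp^{-s}|\le2^{-1/2}$ for $\sigma\ge1/2$. Together with $|\beta|\le1$, this gives
\begin{equation}\label{eq_abs}
\|Y\|_{(3/2)}+\|Y^{-1}\|_{(3/2)}\ll1.
\end{equation}
For $\sigma>1$,
\[
\widehat Y(s)=\zeta(2s)\exp\Big(\sum_p\big[\log(1+a_pp^{-s})-a_pp^{-s}\big]+\sum_p\xi_pp^{-s}+\widehat r(s)\Big).
\]
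This formula continues $\widehat Y$ to a zero-free analytic function on $\sigma>1/2$. For $\sigma\ge\sigma_0$, the first sum and $\zeta(2s)^{\pm1}$ are bounded. By \eqref{eq_noise} and \eqref{eq_r},
\begin{equation}\label{eq_Yb}
|\widehat Y(s)|+|\widehat Y(s)|^{-1}\ll(1+|t|)^\eta,\qquad\sigma_0\le\sigma\le2.
\end{equation}

\subsubsection*{Step 2: a bound for $\cD Y$}
Let $L(z)=\int k(v)e^{-zv}dv$, so that $\widehat{\kappa_u}(s)=u^{-s}L(su^{-\tau})$. For $\sigma=2$,
\begin{equation}\label{eq_DY}
\widehat{\cD Y}(s)=\sum_{X=2^j\ge U}Y(\varphi_{X,s}),\qquad
\varphi_{X,s}(u):=\psi(u/X)\,u^{-s}L(su^{-\tau}).
\end{equation}
Each term is an entire function of $s$, which we estimate for $\sigma_1\le\sigma\le2$.

For $m=0,1,2$, the function $(z\frac d{dz})^mL(z)$ is the Laplace transform of a smooth function supported in $[1,2]$. It is therefore $O((1+|z|)^{-2})$ for $\Re z\ge0$. Two integrations by parts in the variable $\log u$ give
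\[
\widetilde{\varphi_{X,s}}(z)\ll X^{\Re z-\sigma}\,(1+|\Im z-t|)^{-2}\,(1+|t|X^{-\tau})^{-2},\qquad\sigma_0\le\Re z\le2.
\]
We apply \eqref{eq_mellin} and move the contour to $\Re z=\sigma_0$. By \eqref{eq_Yb} and \eqref{eq_par},
\begin{align*}
Y(\varphi_{X,s})&\ll(1+|t|)^\eta\,X^{-\tau(1+4\eta)}(1+|t|X^{-\tau})^{-1-3\eta}\\
&=(1+|t|)^\eta\,X^{-\tau\eta}(X^\tau+|t|)^{-1-3\eta}.
\end{align*}
Thus \eqref{eq_DY} converges uniformly in the strip $\sigma_1\le\sigma\le2$. Using \eqref{eq_Yb} once more, $\widehat G=\widehat{\cD Y}/\widehat Y$ extends to a function that is continuous on this strip, analytic in its interior, and satisfies
\begin{equation}\label{eq_G}
\widehat G(s)\ll U^{-\tau\eta}(1+|t|)^{-1-\eta}.
\end{equation}

\subsubsection*{Step 3: invariance of $\cB$}
We have $\|\cD Y\|_{(2)}\le U^{-1/2}\|Y\|_{(3/2)}$. By \eqref{eq_abs} and \eqref{eq_G}, there is $U_0$, independent of $\beta$ and $\xi$, such that for $U\ge U_0$,
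\[
\|G\|_{(2)}\le\tfrac12,\qquad|\widehat G(s)|\le\min\{\tfrac12,\rho(t)\}\quad(\sigma_1\le\sigma\le2).
\]
Then the Mellin transform of $\Psi_\xi(\beta)$ converges absolutely on $\sigma=2$ and equals $\log(1-\widehat G)$. This function is bounded by $2\rho(t)$ in the strip. By Mellin inversion and a shift of the contour to $\sigma=\sigma_1$, the function $\Psi_\xi(\beta)$ has the form \eqref{eq_B} with $\lambda(v)=\frac1{2\pi}\log(1-\widehat G(\sigma_1+iv))$. Hence $\Psi_\xi(\beta)\in\cB$.

\subsubsection*{Step 4: passage to the limit}
Since $0\in\cB$, all iterates $\Psi_\xi^n(0)$ belong to $\cB$. By Lemma \ref{lem_causal}, the fixed point is represented on $[1,n]$ as in \eqref{eq_B} by some $\lambda_n$ with $|\lambda_n|\le\rho$. A weak-$*$ limit point of $\lambda_n/\rho$ in $L^\infty(\R)$, multiplied by $\rho$, represents it on $[1,\infty)$.
\end{proof}

\subsection{The charge in a short window}
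We first express the charge of $Y-\cD Y$ as a local average of $Y$.

\begin{lemma}\label{lem_window}
For every integer $N\ge20U$ there is a smooth function $\Phi_N$, supported in $[N/8,N+1]$, such that for every locally finite measure $Y$,
\begin{equation}\label{eq_window}
\int k(x-N+1)\,(Y-\cD Y)([1,x])\,dx=Y(1-\omega)+Y(\Phi_N).
\end{equation}
Moreover,
\begin{equation}\label{eq_Phi}
\widetilde{\Phi_N}(s)\ll N^\sigma\min\{N^{-\tau},\,|t|^{-1},\,Nt^{-2}\},\qquad0\le\sigma\le2.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_1(v)=\int_v^\infty k$ and $x\in[N,N+1]$.  The mass of $\kappa_u$ in $(x,\infty)$ is $k_1(u^\tau\log(x/u))$. It equals $1$ for $u>x$, and vanishes for $1\le u\le N/8$, a range that contains the support of $1-\omega$. Hence
\[
(Y-\cD Y)([1,x])=Y(1-\omega)+\int\big[k_1(u^\tau\log(x/u))-1_{u>x}\big]\,dY(u).
\]
So \eqref{eq_window} holds with $\Phi_N(u)=0$ for $u<1$ and
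\[
\Phi_N(u)=\int k(x-N+1)\,k_1(u^\tau\log(x/u))\,dx-\int_{x<u}k(x-N+1)\,dx,\qquad u\ge1.
\]

We view both terms as functions of $\log u$. The first passes from $0$ to $1$ within distance $O(N^{-\tau})$ of $\log N$, and its derivative of order $m\le2$ is $O(N^{m\tau})$. The second does so within distance $O(1/N)$, with derivatives $O(N^m)$. Therefore $\Phi_N$ and its first two derivatives have $L^1$ norms $O(N^{-\tau})$, $O(1)$ and $O(N)$ in this variable. Integration by parts gives \eqref{eq_Phi}.
\end{proof}

The next lemma is deterministic. For $j\ge0$ and $\bv=(v_1,\dots,v_j)\in\R^j$, let
\[
w_\bv(y):=(Z*r_{v_1}*\dots*r_{v_j})\big(\Phi_N(y\,\cdot)\big),\qquad
\Lambda(\bv):=j!\prod_{m=1}^j\frac{C_0\ell(v_m)}\eta.
\]
Note that $w_\bv(y)=0$ for $y>N+1$.

\begin{lemma}\label{lem_l2}
Uniformly in $j$, $\bv$ and $1\le d\le N+1$,
\[
\sum_{n\ge1}|w_\bv(dn)|^2\ll\Lambda(\bv)^2\,N^{3\eta}\,(N/d)^{2\gamma}.
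\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\bv)$ and $T=N^\tau$. Since $1-\tau\le2\gamma\le1$,
\begin{equation}\label{eq_T}
N/(dT)\le(N/d)^{2\gamma}.
\end{equation}
Let $Q=\widehat{r_{v_1}}\cdots\widehat{r_{v_j}}$. By \eqref{eq_H} and the inequality $(\eta\ell)^j\le j!\,e^{\eta\ell}$, we have $|Q(s)|\le\Lambda(2+|t|)^\eta$ for $\sigma\ge\gamma$. By \eqref{eq_mellin},
\[
w_\bv(y)=\frac1{2\pi i}\int_{\Re s=2}\zeta(2s)\,Q(s)\,\widetilde{\Phi_N}(s)\,y^{-s}ds.
\]
We move the contour to $\sigma=\gamma$. This is allowed by \eqref{eq_Phi}, because $\zeta(2s)\ll|t|^{1/2}$ for $\sigma\ge1/3$ and $|t|\ge1$.

\subsubsection*{Step 1: the pole}
The residue at $s=1/2$ is $O(\Lambda(N/y)^{1/2}/T)$. The sum of its squares over $y=dn\le N+1$ is $O(\Lambda^2N\log N/(dT^2))$, which is acceptable by \eqref{eq_T}.

\subsubsection*{Step 2: the line $\sigma=\gamma$}
We use two classical estimates, valid for $M,V\ge1$:
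\[
\sum_{n\le2M}\Big|\int_{-V}^Va(t)n^{-it}dt\Big|^2\ll(M+V)\int_{-V}^V|a(t)|^2dt,
\qquad
\int_{-V}^V|\zeta(2\gamma+2it)|^2dt\ll V.
\]
The first is the dual form of the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK04}. The second holds because $1/2<2\gamma<1$ \cite[Theorem 7.2]{Tit86}.

Split the line into the piece $|t|\le T$, labeled by $V=T$, and the pieces $V/2<|t|\le V$ with $V=2T,4T,\dots$. On the piece $V$, \eqref{eq_Phi} gives $\widetilde{\Phi_N}\ll N^\gamma V^{-1}\min\{1,N/V\}$. Fix a range $M\le n<2M$ with $1\le M\le2N/d$. The contribution of the piece $V$ to the vector $(w_\bv(dn))_{M\le n<2M}$ has squared Euclidean norm
\begin{align*}
&\ll(dM)^{-2\gamma}(M+V)\cdot V\cdot\Lambda^2V^{2\eta}\cdot N^{2\gamma}V^{-2}\min\{1,N/V\}^2\\
&\le\Lambda^2\Big(\frac N{dM}\Big)^{2\gamma}\Big(1+\frac MT\Big)V^{2\eta}\min\{1,N/V\}^2\\
&\ll\Lambda^2(N/d)^{2\gamma}\,V^{2\eta}\min\{1,N/V\}^2.
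\end{align*}
In the last line we used $M(N/(dM))^{2\gamma}\ll N/d$ and \eqref{eq_T}. Since $\sum_VV^\eta\min\{1,N/V\}\ll N^\eta$, the triangle inequality bounds the squared norm for the whole line by $O(\Lambda^2N^{2\eta}(N/d)^{2\gamma})$. It remains to sum over the $O(\log N)$ dyadic values of $M$.
\end{proof}

We can now bound $Y(\Phi_N)$ for all admissible feedbacks at once. This uniformity is what allows $\beta$ to depend on $\xi$.

\begin{prop}\label{prop_short}
Let $(\xi_p)$ be a real martingale difference sequence with $|\xi_p|\le2$. Almost surely, for all sufficiently large $N$ and all $\beta\in\cB$, the measure \eqref{eq_Y} satisfies
\[
|Y(\Phi_N)|\le N^{\gamma+3\eta}.
\]
\end{prop}

\begin{proof}
Let $\beta\in\cB$, with $\lambda$ as in \eqref{eq_B}.

\subsubsection*{Step 1: factorization}
We apply the identity of formal power series
\[
1+(\xi+b)z=\Big(1+\frac{\xi z}{1+bz}\Big)\cdot(1+bz)e^{-bz}\cdot e^{bz}
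\]
to each prime. It gives $Y=A*K*Z*\exp^*(r)$, where $r$ is as in \eqref{eq_r} and
\[
A=\prod_p\Big(\delta_1+\xi_p\sum_{m\ge1}(-b_p)^{m-1}\delta_{p^m}\Big),\qquad
K=\exp^*\Big(-\sum_p\sum_{m\ge2}\frac{(-b_p)^m}m\delta_{p^m}\Big).
\]
Both $A$ and $K$ are supported on the integers, and we denote their masses by $A(n)$ and $K(n)$. By \eqref{eq_b}, $|K|$ is dominated by the deterministic measure
\[
K^+:=\exp^*\Big(\sum_{p>U}\sum_{m\ge2}\big(p^{\sigma_1-1}\log p\big)^m\delta_{p^m}\Big).
\]
Since $2(\gamma+1-\sigma_1)>1$ by \eqref{eq_par},
\begin{equation}\label{eq_K}
\sum_{d\ge1}K^+(d)\,d^{-\gamma}<\infty.
\end{equation}

\subsubsection*{Step 2: a majorant that does not involve $\beta$}
Write $n/n^*=p_1\cdots p_h$ with primes $p_1\le\dots\le p_h$. Then $A(n)=\xi(n^*)\prod_{m=1}^h(-b_{p_m})$. For $\bv'\in\R^h$ set
\[
c_{\bv'}(n):=\prod_{m=1}^h\big(-1_{p_m>U}\;p_m^{\sigma_1-1+iv'_m}\log p_m\big),
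\]
and let $c_{\bv'}(n)=0$ if $\bv'$ has any other length. Then $|c_{\bv'}(n)|\le1$. With $\lambda(\bv)=\prod_m\lambda(v_m)$, we obtain from \eqref{eq_B} and \eqref{eq_r}
\begin{align*}
A(n)&=\xi(n^*)\sum_{h\ge0}\int_{\R^h}\lambda(\bv')\,c_{\bv'}(n)\,d\bv',\\
(Z*\exp^*(r))\big(\Phi_N(y\,\cdot)\big)&=\sum_{j\ge0}\frac1{j!}\int_{\R^j}\lambda(\bv)\,w_\bv(y)\,d\bv.
\end{align*}
These expansions converge absolutely, because the total variation of $r_v$ on $[1,N+1]$ is bounded uniformly in $v$. With $\rho(\bv)=\prod_m\rho(v_m)$, it follows that $|Y(\Phi_N)|\le R_N$, where
\[
R_N:=\sum_{d\le N+1}K^+(d)\sum_{h,j\ge0}\frac1{j!}\int_{\R^h}\int_{\R^j}\rho(\bv')\rho(\bv)
\Big|\sum_{n\le N+1}\xi(n^*)\,c_{\bv'}(n)\,w_\bv(dn)\Big|\,d\bv\,d\bv'.
\]
The random variable $R_N$ does not depend on $\beta$, and everything in it except $\xi$ is deterministic.

\subsubsection*{Step 3: moments}
Let $q=2/\eta$. By Lemmas \ref{lem_chaos} and \ref{lem_l2}, the inner sum has $L^q$ norm $O(\Lambda(\bv)N^{2\eta}(N/d)^\gamma)$. By \eqref{eq_rho},
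\[
\int_{\R^h}\rho(\bv')\,d\bv'\le2^{-h},\qquad
\frac1{j!}\int_{\R^j}\rho(\bv)\Lambda(\bv)\,d\bv\le2^{-j}.
\]
Minkowski's inequality and \eqref{eq_K} now give $\|R_N\|_{L^q}\ll N^{\gamma+2\eta}$. Hence $\mathbb P(R_N>N^{\gamma+3\eta})\ll N^{-2}$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Choose $\eta$ so that, in addition, $7\eta\le\varepsilon$. Let $\varepsilon_0>0$, take $B$ from Lemma \ref{lem_noise}, and then take $U\ge U_0$ as in Proposition \ref{prop_stable}. This order is legitimate because $B$ is the same for all martingale difference sequences bounded by $2$.

\subsubsection*{Step 1: the firing rule}
Let $V_p$ be independent random variables, uniform on $(-1,1)$. Let $f_0(p)=1$ if $V_p<0$ and $f_0(p)=-1$ otherwise, so that $f_0$ is a random element of $\cF$.

We define $f(p)$ and $\xi_p$ in increasing order of $p$, and let $\beta$ denote the fixed point of $\Psi_\xi$. By Lemma \ref{lem_causal}, the number $b_p=\beta(p)\log p$ is already determined by the terms of $\xi$ at primes smaller than $p$. Let $b_p^\flat$ be the point of $[-1,1]$ closest to $b_p$, and set
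\[
f(p):=\begin{cases}1,&V_p<b_p,\\-1,&V_p\ge b_p,\end{cases}
\qquad\qquad\xi_p:=f(p)-b_p^\flat.
\]
The conditional mean of $f(p)$ given the past is $b_p^\flat$. Hence $(\xi_p)$ is a real martingale difference sequence with $|\xi_p|\le2$, and $|\xi_p|=1$ for $p\le U$.

By Lemma \ref{lem_noise} and Proposition \ref{prop_stable}, we have $\beta\in\cB$ on an event of probability at least $1-\varepsilon_0$. We work on this event from now on. By \eqref{eq_b}, $b_p^\flat=b_p$, and so $\xi_p+b_p=f(p)$ for all $p$. Thus \eqref{eq_train} and \eqref{eq_fix} show that the Ansatz \eqref{eq_ansatz} holds.

\subsubsection*{Step 2: the partial sums}
The function $S_f(x)=(Y-\cD Y)([1,x])$ is constant on $[N,N+1)$. By Lemma \ref{lem_window},
\[
S_f(N)=Y(1-\omega)+Y(\Phi_N),\qquad N\ge20U.
\]
The first term does not depend on $N$. By Proposition \ref{prop_short}, almost surely
\[
S_f(N)\ll N^{\gamma+3\eta}=N^{1/2-\tau/2+7\eta},
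\]
which gives \eqref{eq_sum}.

\subsubsection*{Step 3: the changed primes}
If $f(p)\ne f_0(p)$, then $|V_p|\le|b_p|$. So $p$ belongs to $\mathcal P:=\{p:|V_p|\le p^{\sigma_1-1}\log p\}$. Since
\[
\mathbb E\sum_{p\in\mathcal P}p^{-\sigma_1-\eta}\le\sum_pp^{-1-\eta}\log p<\infty,
\]
almost surely $\mathcal P$ has $O(x^{\sigma_1+\eta})=O(x^{1/2+\tau+4\eta})$ elements up to $x$. This gives \eqref{eq_flips}.

We have shown that the set of those $f_0$ that admit a suitable $f$ has probability at least $1-\varepsilon_0$; see End note 3 for its measurability. As $\varepsilon_0$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm_LO}}
Let $\tau=\frac23(1-\Theta)$, so that $\frac12-\frac\tau2=(1+2\Theta)/6$. Choose $0<\varepsilon<1/6$ with $\frac12-\frac\tau2+\varepsilon\le a$.

We apply Lemma \ref{lem_noise} to $\xi_p=f_0(p)\overline{\chi(p)}$, for each of the countably many Dirichlet characters. It shows that, for almost every $f_0$, the series $\sum_pf_0(p)\overline{\chi(p)}p^{-1-it}$ converges for all $\chi$ and all $t$. Fix such an $f_0$ for which Theorem \ref{thm_main} also applies, and let $f$ be the resulting function. Then $S_f(x)\ll x^a$.

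The exponent in \eqref{eq_flips} is less than $1$, so $\sum_{f(p)\ne f_0(p)}1/p<\infty$. Therefore $\sum_pf(p)\overline{\chi(p)}p^{-1-it}$ converges as well. The claim follows from Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$.\qed

\section{Sparser modifications}\label{sec_sharp}
We complement Theorem \ref{thm_main} by showing that the number $1/2$ in \eqref{eq_flips} cannot be lowered. The argument is a variant of Wintner's \cite{Win44} and does not involve $\Theta$.

\begin{prop}\label{prop_sharp}
For almost every $f_0\in\cF$, there are no $f\in\cF$ and $\delta>0$ such that both
\[
\#\{p\le x:f(p)\ne f_0(p)\}\ll x^{1/2-\delta}\qquad\text{and}\qquad S_f(x)\ll x^{1/2-\delta}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem_noise}, almost surely $F_0(s)=\prod_p(1-f_0(p)p^{-s})^{-1}$ converges and is analytic for $\sigma>1/2$. For real $\sigma>1/2$,
\[
\log F_0(\sigma)=\sum_pf_0(p)p^{-\sigma}+\tfrac12v(\sigma)+O(1),\qquad v(\sigma):=\sum_pp^{-2\sigma}.
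\]
The first sum has mean $0$ and variance $v(\sigma)$, so it lies below $-v(\sigma)/4$ with probability at most $16/v(\sigma)$. Since $v(\sigma)\to\infty$ as $\sigma\downarrow1/2$, we can choose a sequence of values $\sigma\downarrow1/2$ along which these probabilities are summable. Hence $F_0(\sigma)$ is almost surely unbounded as $\sigma\downarrow1/2$.

Suppose that $f$ and $\delta$ are as in the statement, where we may assume that $\delta<1/2$. For $\sigma>1$,
\[
F_0(s)=\sum_{n\ge1}\frac{f(n)}{n^s}\prod_{p:\,f(p)\ne f_0(p)}\frac{1-f(p)p^{-s}}{1-f_0(p)p^{-s}}.
\]
Both the series and the product are analytic for $\sigma>1/2-\delta$. So $F_0$ is bounded near $1/2$, which is a contradiction.
\end{proof}

\section{Conclusions}\label{sec_con}
Given a zero-free half-plane for $\zeta$, a power saving beyond square-root cancellation does not single out Dirichlet characters. It can be imposed on almost every completely multiplicative sign pattern by a feedback of small bandwidth, and the critical exponent for the number of changed primes is $1/2$. We do not determine the smallest possible growth exponent of $S_f$ for functions that are far from all twisted characters. Our argument stops at $1/3$, where the noise in the memory window of the integrator balances our bound for the error of sampling the feedback at the primes.

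\section{End notes}\label{sec_notes}

\subsection{End note 1}
To check \eqref{eq_rio}, we may assume that $W\ne0$. Let $\phi(y)=\mathbb E|W+yW'|^q$. Since $\mathbb E(W'\mid W)=0$, we have $\phi'(0)=0$ and $\phi\ge\phi(0)>0$. H\"older's inequality gives $\phi''\le q(q-1)\phi^{1-2/q}\|W'\|_{L^q}^2$. As $2/q\le1$,
\[
(\phi^{2/q})''\le\tfrac2q\phi^{2/q-1}\phi''\le2(q-1)\|W'\|_{L^q}^2.
\]
Integrating twice from $0$ to $1$ gives the claim.

\subsection{End note 2}
We have
\[
H(z)=-\frac{\zeta'}{\zeta}(z)-\frac1{z-1}-\sum_p\sum_{m\ge2}\frac{\log p}{p^{mz}}.
\]
The double sum is analytic for $\Re z>1/2$ and bounded for $\Re z\ge1/2+\eta$. For $1/2\le\Re z\le2$,
\[
\frac{\zeta'}{\zeta}(z)+\frac1{z-1}=\sum_{z'}\frac1{z-z'}+O(\ell(\Im z)),
\]
where $z'$ runs over the $O(\ell(\Im z))$ non-trivial zeros with $|\Im(z-z')|\le1$ \cite[Theorem 10.13 and Lemma 12.1]{MV07}. If $\Re z\ge\Theta+\eta$, each term has modulus at most $1/\eta$. For $\Re z\ge2$, the function $H$ is bounded.

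\subsection{End note 3}
The pairs $(f_0,f)$ that satisfy \eqref{eq_flips} and \eqref{eq_sum} with a given implied constant form a compact subset of $\cF\times\cF$ in the product topology. Hence the set of those $f_0$ that admit such an $f$ is a countable union of compact sets.

\end{document}
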